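\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{bbm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Weyl's law almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the semiclassical density of a Schr\"odinger operator converges almost everywhere to the Weyl density, without any continuity of the potential or the vector potential, and we determine the integrability threshold for this to hold. For the negative spectral projection in dimensions $d\geq 5$ the threshold is $d^2/(4d-8)$, which lies below the scaling-critical exponent $d/2$. The main tool is a pointwise form of the Lieb--Thirring and Cwikel--Lieb--Rozenblum inequalities. We also answer a question of Frank on Riesz means of order $\gamma<1/2$ in one dimension.
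\end{abstract}

\maketitle

\section{Introduction and main results}

Weyl's law for the operator $H_h=(-ih\nabla+A)^2+V$, with Dirichlet conditions on an open set $\Omega\subset\R^d$, is the formula
\begin{equation}\label{eq:weyl}
\lim_{h\to0_+}h^d\Tr (H_h)_-^\gamma=L_{\gamma,d}^\cl\int_\Omega V(x)_-^{\gamma+d/2}\,dx\,,
\qquad L_{\gamma,d}^\cl:=\int_{\R^d}(\xi^2-1)_-^\gamma\,\frac{d\xi}{(2\pi)^d}\,.
\end{equation}
Here $t_\pm:=\max\{\pm t,0\}$ and $t_-^0:=\1(t<0)$. Building on work of Birman, Solomyak and Rozenblum, Frank \cite{Fr} proved \eqref{eq:weyl} for all $A\in L^2_\loc(\Omega,\R^d)$ and $V\in L^1_\loc(\Omega)$ such that
\begin{equation}\label{eq:frank}
V_-\in L^{\gamma+d/2}(\Omega)\,,\qquad
\gamma\geq\tfrac12\ \text{if}\ d=1\,,\quad \gamma>0\ \text{if}\ d=2\,,\quad \gamma\geq0\ \text{if}\ d\geq3\,.
\end{equation}

Behind \eqref{eq:weyl} lies a local principle, which is the basis of Thomas--Fermi theory: near a point $x$, the negative spectral subspace should look like a free Fermi gas with Fermi energy $V(x)_-$. For general potentials, \cite{Fr} establishes this in the sense of weak convergence of densities. We show here that it holds at almost every point, and we find out how singular $V$ may be.

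Throughout, $\gamma\geq0$, $\Omega\subset\R^d$ is open, $A\in L^2_\loc(\Omega,\R^d)$, and $V\in L^1_\loc(\Omega)$ is real with $V_-$ infinitesimally form bounded with respect to $-\Delta_\Omega$. The operator $H_h$ is then defined for all $h>0$ by closing its quadratic form on $C_c^\infty(\Omega)$. Its negative spectrum need not be discrete. The \emph{density} of $(H_h)_-^\gamma$ is
\begin{equation}\label{eq:density}
\rho_{\gamma,h}(x):=\sum_n\big|\big((H_h)_-^{\gamma/2}e_n\big)(x)\big|^2\in[0,\infty]\,,
\end{equation}
where $(e_n)$ is an orthonormal basis of $L^2(\Omega)$. Up to null sets it does not depend on the basis, and its integral is $\Tr(H_h)_-^\gamma$. If the negative spectrum consists of eigenvalues $E_j$ with orthonormal eigenfunctions $u_j$, then $\rho_{\gamma,h}=\sum_j|E_j|^\gamma|u_j|^2$.

Since $h$ ranges over an uncountable set, we fix a representative. Let $\eta_{x,r}:=|B_r|^{-1}\1_{B_r(x)}$. Whenever the limit
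$$
k_{x,h}:=\lim_{r\to0_+}(H_h)_-^{\gamma/2}\,\eta_{x,r}
$$
exists in $L^2(\Omega)$, we take $\rho_{\gamma,h}(x)=\|k_{x,h}\|^2$. By Lebesgue's differentiation theorem this changes \eqref{eq:density} only on a null set. The function $k_{x,h}$ is the integral kernel of $(H_h)_-^{\gamma/2}$ with second argument $x$. All functions on $\Omega$ are extended by zero.

The relevant exponent turns out to be
$$
p_{\gamma,d}:=\begin{cases}1&\text{if}\ d=1,2\,,\\[2pt] d/2&\text{if}\ d=3,4\,,\\[2pt] \dfrac{d\,(d+2\gamma)}{4\,(d+\gamma-2)}&\text{if}\ d\geq5\,.\end{cases}
$$
Note that $2<p_{\gamma,d}<d/2$ for $d\geq5$. We call $p<\infty$ \emph{admissible} if $p>p_{\gamma,d}$, or if $p=p_{\gamma,d}$ and $d\in\{1,3,4\}$.

\begin{theorem}\label{main}
Let $p$ be admissible and $V_-\in L^p_\loc(\Omega)$. Let $x\in\Omega$ be a point at which
\begin{equation}\label{eq:lebesgue}
\lim_{r\to0_+}r^{-d}\int_{B_r(x)}\left(|V_--V(x)_-|^p+|V_+-V(x)_+|+|A-A(x)|^2\right)dy=0\,.
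\end{equation}
Then $k_{x,h}$ exists for every $h>0$ and, as $h\to0_+$,
\begin{equation}\label{eq:kernel}
h^d e^{iA(x)\cdot y}\,k_{x,h}(x+hy)\to\int_{\R^d}\left(\xi^2+V(x)\right)_-^{\gamma/2}e^{i\xi\cdot y}\,\frac{d\xi}{(2\pi)^d}
\quad\text{in}\ L^2(\R^d,dy)\,.
\end{equation}
In particular, at every such point, and hence for almost every $x\in\Omega$,
\begin{equation}\label{eq:main}
\lim_{h\to0_+}h^d\rho_{\gamma,h}(x)=L_{\gamma,d}^\cl\,V(x)_-^{\gamma+d/2}\,.
\end{equation}
\end{theorem}

The integrated law \eqref{eq:weyl} rests on the Lieb--Thirring and Cwikel--Lieb--Rozenblum (CLR) inequalities; see \cite{FrLaWe}. Theorem \ref{main} rests on a pointwise version of them. Let $M$ denote the Hardy--Littlewood maximal operator.

\begin{theorem}\label{ptlt}
Let $p$ be admissible. There is a constant $C$, depending only on $d$, $\gamma$ and $p$, such that for every $h>0$ and almost every $x\in\Omega$,
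\begin{equation}\label{eq:ptlt}
h^d\rho_{\gamma,h}(x)\leq C\left(M(V_-^p)(x)\right)^{(\gamma+d/2)/p}.
\end{equation}
\end{theorem}

The exponent $p_{\gamma,d}$ cannot be lowered.

\begin{theorem}\label{sharp}
Let $d\geq3$ and $1\leq p<p_{\gamma,d}$, or let $d=2$ and $p=1$. Let $\Omega=\R^d$ and $A=0$. There are a compactly supported, infinitesimally form bounded $0\geq V\in L^p(\R^d)$ and a sequence $h_n\to0$ such that
$$
\limsup_{n\to\infty}h_n^d\,\rho_{\gamma,h_n}(x)=\infty\qquad\text{for almost every}\ x\in(0,1)^d\,.
$$
\end{theorem}

\emph{Remarks.} (a) For $d\leq4$, Theorems \ref{main} and \ref{sharp} decide for every $p\geq1$ whether $V_-\in L^p_\loc$ implies \eqref{eq:main} almost everywhere. For $d\geq5$ they do so for every $p\neq p_{\gamma,d}$. We have not been able to settle this one value.\\
(b) Pointwise Weyl laws go back to Carleman \cite{Ca}. In the semiclassical setting, \eqref{eq:main} with $\gamma=0$ is known for continuous confining potentials; see Conlon \cite{Co} and Nguyen \cite{Ng}. Deleporte and Lambert \cite{DeLa} proved convergence of the rescaled kernel for smooth potentials, and C\'ardenas and Lafleche \cite{CaLa} obtained quantitative local laws for potentials of limited smoothness. In the high energy limit on closed manifolds, Frank and Sabin \cite{FrSa} and Huang and Zhang \cite{HuZh} treated the Kato class. In all these situations eigenfunctions are locally bounded, which they need not be in ours. Unlike several of these works, we give no rate of convergence.\\
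(c) Under \eqref{eq:frank} the exponent $p=\gamma+d/2$ is admissible, so Theorem \ref{main} covers all operators for which \eqref{eq:weyl} is proved in \cite{Fr}. It also covers $\gamma=0$ in dimensions $d=1,2$, where \eqref{eq:weyl} can fail. For $d\geq5$ it applies to potentials whose Weyl density $V_-^{d/2}$ is not integrable on any ball.\\
(d) The proof gives Carleman's law as well. If $V_-\in L^p_\loc(\Omega)$ with $p$ admissible for $\gamma=0$, then $\lambda^{-d/2}\1(H_1<\lambda)(x,x)\to L^\cl_{0,d}$ as $\lambda\to\infty$ at every point satisfying \eqref{eq:lebesgue}.\\
(e) The change of behavior at $d=4$ has the following origin. A well of radius $\epsilon$ and depth of order $\epsilon^{-2}$ can be tuned to have a bound state of energy $-1$, and it is small in $L^p$ for $p<d/2$. In low dimensions this state spreads over distances of order one. For $d\geq5$ only a fraction $\epsilon^{d-4}$ of it does. This is the familiar difference between threshold resonances and threshold eigenvalues \cite{KlSi}.\\
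(f) We use neither coherent states nor heat kernels. The main step is to majorize any function with spectrum in $[-4\kappa^2,-\kappa^2]$ by a subsolution of $-\Delta+\kappa^2/2-V_-$ of comparable norm. Subsolutions were used to bound densities by M.~and T.~Hoffmann-Ostenhof \cite{Ho}. Estimating the negative spectrum through $L^p$ averages of $V$ is an idea of Fefferman and Phong \cite{Fe}.

\begin{corollary}\label{cor}
Let $0<q<\infty$ satisfy $q(\gamma+d/2)>p_{\gamma,d}$. Then
\begin{equation}\label{eq:lq}
\int_\Omega\left(h^d\rho_{\gamma,h}\right)^q dx\leq C_{\gamma,d,q}\int_\Omega V_-^{q(\gamma+d/2)}\,dx\,,
\end{equation}
and, if the right side is finite, \eqref{eq:main} holds in $L^q(\Omega)$. Moreover, under \eqref{eq:frank}, \eqref{eq:main} holds in $L^1(\Omega)$.
\end{corollary}

\begin{proof}
Choose $p_{\gamma,d}<p<q(\gamma+d/2)$. Then \eqref{eq:lq} follows from \eqref{eq:ptlt} and the maximal theorem in $L^{q(\gamma+d/2)/p}$, and the convergence follows from Theorem \ref{main} by dominated convergence. Under \eqref{eq:frank} the densities converge almost everywhere by Theorem \ref{main} and their integrals converge by \eqref{eq:weyl}. So they converge in $L^1$ by Scheff\'e's lemma.
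\end{proof}

For $q=1$, \eqref{eq:lq} is the Lieb--Thirring inequality for all noncritical $\gamma$ and the CLR inequality for $d\geq5$. In these cases the proof above also gives \eqref{eq:weyl} independently of \cite{Fr}. The corollary shows in addition that the weak convergence of densities in \cite[Section 4.1]{Fr} is strong.

As an application we treat the range $d=1$, $0<\gamma<1/2$. In \cite[Remark (a) after Theorem 1]{Fr} it is left open whether \eqref{eq:weyl} can fail there when its right side is finite. It can, even with finite traces, but for nonpositive potentials on the line only because the traces are infinite.

\begin{theorem}\label{oned}
Let $d=1$, $A=0$ and $0<\gamma<1/2$.
\begin{enumerate}
\item[(i)] Assume that $V_-\in L^1_\loc(\R)$ is infinitesimally form bounded on $\R$ and that $\Tr(-h^2\Delta_\R-V_-)_-^\gamma<\infty$ for one $h>0$. Then $V_-\in L^{\gamma+1/2}(\R)$ and \eqref{eq:weyl} holds.
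\item[(ii)] There is a $V:\R\to\{-1,0,1\}$, vanishing outside a set of finite measure, such that $\Tr(-h^2\Delta_\R+V)_-^\gamma$ is finite for every $h>0$, but $h\Tr(-h^2\Delta_\R+V)_-^\gamma\to\infty$ as $h\to0_+$.
\end{enumerate}
\end{theorem}

For $V\leq0$, two-sided bounds on these traces are due to Netrusov and Weidl \cite{NeWe} and to Fulsche, Nursultanov and Rozenblum \cite{FuNuRo}. The first step in our proof of (i) is a lower bound of their type.

Section \ref{sec:sub} contains two estimates for subsolutions. Theorems \ref{ptlt}, \ref{main}, \ref{sharp} and \ref{oned} are proved in Sections \ref{sec:lt}, \ref{sec:limit}, \ref{sec:sharp} and \ref{sec:oned}, respectively.


\section{Bounds on subsolutions}\label{sec:sub}

In this section we bound the means of a subsolution near a point, given only bounds on the means of the potential around that same point. We write $B_r:=B_r(0)$, $\eta_r:=\eta_{0,r}$ and $\langle f\rangle_r:=\int\eta_rf\,dy$.

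By H\"older's inequality it suffices to prove Theorems \ref{main} and \ref{ptlt} for small admissible $p$. In Sections \ref{sec:sub}--\ref{sec:limit} we therefore assume that $p=p_{\gamma,d}$ if $d=1,3,4$, that $1<p<2$ if $d=2$, and that $p_{\gamma,d}<p<d/2$ if $d\geq5$. For $d\leq4$ we then have the Sobolev embedding $H^1_0(B)\subset L^{2p'}(B)$ on balls, where $p'=p/(p-1)$.

Let $W\geq0$ satisfy
\begin{equation}\label{eq:morrey}
\langle W^p\rangle_r\leq K\qquad\text{for all}\ 0<r\leq1\,,
\end{equation}
let $\kappa\geq0$, and let $0\leq F\in H^1(B_1)$ satisfy
\begin{equation}\label{eq:sub}
-\Delta F+\kappa^2F\leq WF\quad\text{in}\ \mathcal D'(B_1)\,,\qquad\|F\|_{L^2(B_1)}\leq1\,.
\end{equation}
The constants $C$ and $r_0$ in this section depend only on $d$, $\gamma$, $p$ and $K$.

\subsection{Upper bound on $\langle WF\rangle_r$}

The next lemma is where the exponent $p_{\gamma,d}$ arises.

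\begin{lemma}\label{charge}
There are $\sigma=\sigma(d,\gamma,p)>\gamma$ and $0<r_0\leq1/4$ such that
$$
\langle WF\rangle_r\leq C\left(\langle F\rangle_{2r}+r^{\sigma-2}\right)\qquad\text{for all}\ 0<r\leq r_0\,.
$$
\end{lemma}

\begin{proof}
We use a standard iteration lemma \cite[Lemma 6.1]{Gi}: if a bounded function $\Phi\geq0$ satisfies $\Phi(s)\leq\frac12\Phi(t)+X(t-s)^{-N}+Y$ for all $1\leq s<t\leq2$, with $X,Y\geq0$, then $\Phi(1)\leq C_N(X+Y)$.

Put $f(y):=F(ry)$ and $w(y):=W(ry)$. Then $-\Delta f\leq r^2wf$ in $B_2$, $\|w\|_p\leq C$ and $\|f\|_2\leq r^{-d/2}$, where norms are taken on $B_2$ unless indicated otherwise. We have to show that $\int_{B_1}wf\leq C(\|f\|_1+r^{\sigma-2})$. For $1\leq s<t\leq2$ let $\chi\in C_c^\infty(B_t)$ be a cutoff with $0\leq\chi\leq1$, $\chi=1$ on $B_{(s+t)/2}$ and $|\nabla^j\chi|\leq C(t-s)^{-j}$ for $j=1,2$.

\emph{The case $d\leq4$.} Testing with $\chi^2f$ and using the Sobolev inequality gives
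$$
c\,\|\chi f\|_{2p'}^2\leq\|\nabla(\chi f)\|_2^2\leq\|f\nabla\chi\|_2^2+Cr^2\|\chi f\|_{2p'}^2\,.
$$
For small $r$ the last term can be absorbed. Interpolating $L^2$ between $L^1$ and $L^{2p'}$, we obtain, for some $N$,
$$
\|f\|_{L^{2p'}(B_s)}\leq C(t-s)^{-1}\|f\|_{L^2(B_t)}\leq\tfrac12\|f\|_{L^{2p'}(B_t)}+C(t-s)^{-N}\|f\|_1\,.
$$
Hence $\|f\|_{L^{2p'}(B_1)}\leq C\|f\|_1$. By H\"older's inequality the lemma holds with any $\sigma$, say $\sigma=\gamma+1$.

\emph{The case $d\geq5$.} Let $\Phi(s):=\int_{B_s}wf$, which is finite since $p>2$. We convolve
$$
-\Delta(\chi f)\leq r^2\chi wf-2\operatorname{div}(f\nabla\chi)+f\Delta\chi
$$
with the Newtonian kernel $\Gamma$. The derivatives of $\chi$ are supported at distance at least $(t-s)/2$ from $B_s$, so on $B_s$ we have
$$
f\leq v+m\,,\qquad v:=r^2\,\Gamma*(\chi wf)\,,\qquad m:=C(t-s)^{-d}\|f\|_1\,.
$$
Thus $f\leq\min\{f,v\}+m$ on $B_s$. For $1\leq q<d/(d-2)$ we have $\|v\|_q\leq C_q\,r^2\Phi(t)$. Since $d/(d-2)<p'<2$, there is a $\theta\in(0,1)$ with $1/p'=(1-\theta)/q+\theta/2$. The inequalities of H\"older and Young give
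\begin{align*}
\Phi(s)&\leq Cm+C\|\min\{f,v\}\|_{p'}\leq Cm+C\left(r^2\Phi(t)\right)^{1-\theta}\|f\|_2^\theta\\
&\leq\tfrac12\Phi(t)+Cm+Cr^{2/\theta-2}\|f\|_2\,.
\end{align*}
Iteration yields the claimed bound with $\sigma=2/\theta-d/2$. As $q\uparrow d/(d-2)$,
$$
\theta\to\frac{2(d-2p)}{p(d-4)}\,,\qquad\sigma\to\frac{p(d-4)}{d-2p}-\frac d2\,.
$$
The last number exceeds $\gamma$ exactly when $p>p_{\gamma,d}$. So we can fix $q$ such that $\sigma>\gamma$.
\end{proof}

\subsection{Upper bound on $\langle F\rangle_r$}

\begin{lemma}\label{mean}
For all $0<r\leq1$ one has $\langle F\rangle_r\leq C\left(r+(1+\kappa)^{-1}\right)^\sigma$.
\end{lemma}

\begin{proof}
Write $a(r):=\langle F\rangle_r$ and $b(r):=\langle WF\rangle_r$. We first show that
\begin{equation}\label{eq:submean}
a(r)\leq a(R)+r^2b(r)+\int_r^Rs\,b(s)\,ds\qquad\text{for}\ 0<r\leq R<1\,.
\end{equation}
By mollifying $F$ and $WF$ we may assume for this purpose that both are smooth. The mean $m(s)$ of $F$ over $\partial B_s$ satisfies $m'(s)=(s/d)\langle\Delta F\rangle_s\geq-s\,b(s)$. Integrating $m(tr)\leq m(tR)+\int_{tr}^{tR}s\,b(s)\,ds$ against $d\,t^{d-1}dt$ over $(0,1)$ gives
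$$
a(r)\leq a(R)+\int_0^Rs\,b(s)\min\{1,(s/r)^d\}\,ds\,.
$$
Since $(s/r)^db(s)\leq b(r)$ for $s\leq r$, this proves \eqref{eq:submean}.

For $0<r_1\leq R\leq r_0$, \eqref{eq:submean} and Lemma \ref{charge} give
$$
\sup_{[r_1,R]}a\leq a(R)+CR^2\sup_{[r_1,2R]}a+CR^\sigma\,.
$$
The suprema are finite, and $a\leq2^da(2R)$ on $[R,2R]$. We decrease $r_0$ so that $Cr_0^2\leq1/2$, absorb, and let $r_1\to0$. This yields
\begin{equation}\label{eq:small}
\sup_{(0,R]}a\leq C\left(a(2R)+R^\sigma\right)\qquad\text{for}\ R\leq r_0\,.
\end{equation}

Next, we test \eqref{eq:sub} with a cutoff that equals one on $B_r$ and is supported in $B_{2r}$. For $r\leq r_0/2$ we obtain
$$
\kappa^2a(r)\leq Cr^{-2}a(2r)+Cb(2r)\leq Cr^{-2}\left(a(4r)+r^\sigma\right).
$$
So there is a constant $T$ such that
$$
r^{-\sigma}a(r)\leq\tfrac12(4r)^{-\sigma}a(4r)+1\qquad\text{whenever}\ T/\kappa\leq r\leq r_0/2\,.
$$
On $[r_0/2,1]$ the function $r^{-\sigma}a(r)$ is bounded by the Schwarz inequality. By induction, $a(r)\leq Cr^\sigma$ for all $r\in[R,1]$, where $R:=\min\{r_0,T/\kappa\}$. For $r\leq R$, \eqref{eq:small} now gives $a(r)\leq CR^\sigma\leq C(1+\kappa)^{-\sigma}$.
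\end{proof}


\section{The pointwise Lieb--Thirring inequality}\label{sec:lt}

We now prove Theorem \ref{ptlt}. We first consider $h=1$ and write $H:=H_1$, $W:=V_-$, $D:=-i\nabla+A$ and
$$
\mathfrak q(\phi,u):=\int\left(\overline{D\phi}\cdot Du+V_+\overline\phi\,u\right)dy\,.
$$
For open $U\subset\Omega$, let $Q(U)$ be the closure of $C_c^\infty(U)$ in the norm $(\mathfrak q(u,u)+\|u\|^2)^{1/2}$. By the diamagnetic inequality, every $u\in Q(U)$ satisfies $|u|\in H^1_0(U)$ and $|\nabla|u||\leq|Du|$. If $u$ belongs to the domain of $H$, then
\begin{equation}\label{eq:weak}
\mathfrak q(\phi,u)=\int\overline\phi\,(Hu+Wu)\,dy\qquad\text{for all}\ \phi\in Q(\Omega)\,.
\end{equation}

\subsection{Majorants for spectrally localized functions}

We need Kato's inequality \cite{Ka} in the following form.

\begin{lemma}\label{kato}
Let $U\subset\Omega$ be open, and let $u\in Q(\Omega)$ satisfy $\mathfrak q(\phi,u)=\int\overline\phi f$ for all $\phi\in Q(U)$. Let $\zeta\geq0$ be a compactly supported Lipschitz function on $\R^d$ with $\zeta f\in L^1$. If $u\in Q(U)$ or $\supp\zeta\subset U$, then
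$$
\int\nabla\zeta\cdot\nabla|u|\,dy\leq\int_{\{u\neq0\}}\zeta\,\frac{\re(\overline uf)}{|u|}\,dy\,.
$$
\end{lemma}

\begin{proof}
Let $u_\epsilon:=(|u|^2+\epsilon^2)^{1/2}$ and $\phi:=\zeta u/u_\epsilon$. If $u$ is replaced by smooth approximations, the resulting functions $\phi$ are bounded in $Q(U)$ and converge in $L^2$. So $\phi\in Q(U)$. We have
$$
\re\overline{D\phi}\cdot Du=\nabla\zeta\cdot\nabla u_\epsilon+\zeta\,u_\epsilon^{-1}\left(|Du|^2-|\nabla u_\epsilon|^2\right)\geq\nabla\zeta\cdot\nabla u_\epsilon\,.
$$
Hence $\int\nabla\zeta\cdot\nabla u_\epsilon\leq\int\zeta\re(\overline uf)/u_\epsilon$, and we let $\epsilon\to0$.
\end{proof}

In the next two statements we assume that $0\in\Omega$ and that $W=V_-$ satisfies \eqref{eq:morrey}. The ball $B_1$ need not lie in $\Omega$.

\begin{lemma}\label{major}
Let $c\in\R$, $b>0$ and $u\in\ran\1(|H+c|\leq3b/4)$. There is an $F\in H^1(\R^d)$ with $\|F\|\leq4\|u\|$, $|u|\leq F$, $|(H+c)u|\leq bF$ and
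$$
-\Delta F+(c-b)F\leq WF\qquad\text{in}\ \mathcal D'(B_1)\,.
$$
\end{lemma}

\begin{proof}
Let $u_n:=b^{-n}(H+c)^nu$ and $F:=\sum_{n\geq0}|u_n|$. We have $\|u_n\|\leq(3/4)^n\|u\|$, and on the spectral subspace in question the norms of $Q(\Omega)$ and $L^2(\Omega)$ are equivalent. So the series converges in $H^1_0(\Omega)$ and the three bounds hold. Moreover, $WF\in L^1(B_1)$, because $W$ and $WF^2$ are integrable there. Since $Hu_n=-cu_n+bu_{n+1}$, \eqref{eq:weak} and Lemma \ref{kato} with $U=\Omega$ give
$$
-\Delta|u_n|+c|u_n|\leq W|u_n|+b|u_{n+1}|\qquad\text{in}\ \mathcal D'(B_1)\,.
$$
We sum over $n$.
\end{proof}

\begin{proposition}\label{windows}
Let $\Lambda\geq1$. There are constants $C=C(d,\gamma,p,K)$ and $C_\Lambda,r_\Lambda>0$, the latter two depending also on $\Lambda$, with the following properties. If $u\in\ran\1(|H|\leq\Lambda)$ and $\|u\|\leq1$, then
\begin{equation}\label{eq:low}
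\langle|u|\rangle_r\leq C_\Lambda\,,\qquad\langle|Hu|+W|u|\rangle_r\leq C_\Lambda\left(1+r^{\sigma-2}\right)\qquad\text{for}\ r\leq r_\Lambda\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:deep}
\limsup_{r\to0_+}\big\|\1(H<-\Lambda)H_-^{\gamma/2}\eta_r\big\|^2\leq C\Lambda^{\gamma-\sigma}\,.
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{eq:low} we use Lemma \ref{major} with $c=0$ and $b=2\Lambda$. We then apply Lemmas \ref{charge} and \ref{mean} to $F/4$, with $\kappa=0$ and with $W+2\Lambda$ in place of $W$.

For $j\geq0$ let $P_j:=\1(-4^{j+1}\Lambda\leq H<-4^j\Lambda)$. Lemma \ref{major} applies to $u\in\ran P_j$ with $c=\frac52\,4^j\Lambda$ and $b=2\cdot4^j\Lambda$. Lemma \ref{mean} with $\kappa^2=\frac12\,4^j\Lambda$ then shows that
$$
\|P_j\eta_r\|=\sup_{u\in\ran P_j,\ \|u\|\leq1}|\langle u\rangle_r|\leq C\left(r+(4^j\Lambda)^{-1/2}\right)^\sigma.
$$
Since $H$ is bounded from below, only finitely many $P_j$ are nonzero. So the left side of \eqref{eq:deep} is at most $C\sum_j(4^j\Lambda)^{\gamma-\sigma}$, and this gives the claim because $\sigma>\gamma$.
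\end{proof}

\subsection{Proof of Theorem \ref{ptlt}}

For $x\in\Omega$, $\ell>0$ and $a\in\R^d$, consider the unitary map $(\mathcal Uu)(y):=\ell^{d/2}e^{i(\ell/h)a\cdot y}u(x+\ell y)$. We have $\mathcal UH_h\,\mathcal U^*=(h/\ell)^2H$, where $H$ is the operator with semiclassical parameter $1$ on $\ell^{-1}(\Omega-x)$ and with potentials
\begin{equation}\label{eq:scaling}
\frac\ell h\left(A(x+\ell y)-a\right)\qquad\text{and}\qquad\frac{\ell^2}{h^2}\,V(x+\ell y)\,.
\end{equation}
Let $\mu:=(M(V_-^p)(x))^{1/p}$. We may assume that $0<\mu<\infty$, and we take $a=0$ and $\ell=h\mu^{-1/2}$. Then \eqref{eq:morrey} holds with $K=1$, and $\mathcal U\eta_{x,\ell r}=\ell^{-d/2}\eta_r$. The first bound in \eqref{eq:low} gives $\|\1(|H|\leq1)\eta_r\|\leq C$ for small $r$. Together with \eqref{eq:deep} for $\Lambda=1$, this yields
$$
\limsup_{r\to0_+}\big\|(H_h)_-^{\gamma/2}\eta_{x,r}\big\|^2\leq C\mu^\gamma\ell^{-d}=Ch^{-d}\mu^{\gamma+d/2}\,.
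$$
By Parseval's identity and Fatou's lemma, the left side is at least the sum in \eqref{eq:density} whenever $x$ is a Lebesgue point of all the functions $(H_h)_-^{\gamma/2}e_n$. \qed


\section{The semiclassical limit}\label{sec:limit}

To prove Theorem \ref{main} we rescale around $x$ by the factor $h$. We show that evaluation at the origin is uniformly close to averaging over a small ball, and that the rescaled operators converge strongly.

\subsection{Convergence of the means}

We keep the notation of Section \ref{sec:lt} and put $\tau:=\min\{1,\sigma\}$.

\begin{lemma}\label{equi}
Assume that $B_1\subset\Omega$ and that
\begin{equation}\label{eq:morrey2}
\langle W^p+V_++|A|^2\rangle_r\leq K\qquad\text{for all}\ 0<r\leq1\,.
\end{equation}
Then, for $\Lambda\geq1$ and with constants depending only on $d,\gamma,p,K$ and $\Lambda$,
$$
\|\1(|H|\leq\Lambda)(\eta_s-\eta_r)\|\leq C_\Lambda r^\tau\qquad\text{for all}\ 0<s\leq r\leq r_\Lambda/4\,.
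$$
\end{lemma}

\begin{proof}
By duality and a dyadic summation it suffices to show that $|\langle u\rangle_s-\langle u\rangle_r|\leq Cr^\tau$ for $r/2\leq s\leq r$ and for $u$ as in \eqref{eq:low}. We may assume that $r_\Lambda\leq1$.

Let $B:=B_{4r}$. By the diamagnetic and Poincar\'e inequalities, $\mathfrak q$ is coercive on $Q(B)$. So we can write $u=v+w$, where $v\in Q(B)$ and $\mathfrak q(\phi,w)=0$ for all $\phi\in Q(B)$. We apply Lemma \ref{kato} to $v$, with $U=B$, $f=Hu+Wu$ and $\zeta=(16r^2-|y|^2)_+/(2d)$. Since $-\Delta\zeta=1$ in $B$, we get $\int|v|\leq\int\zeta|f|$. So \eqref{eq:low} gives
\begin{equation}\label{eq:v}
\langle|v|\rangle_{4r}\leq C(r^2+r^\sigma)\leq Cr^\tau\,.
\end{equation}

By Lemma \ref{kato}, $|w|$ is subharmonic in $B$. Its mean over $B$ is bounded by \eqref{eq:low} and \eqref{eq:v}, so $|w|\leq C$ on $B_{2r}$. In particular, $w\in H^1(B_{2r})$. Testing the equation for $w$ with $\chi^2w$, where $\chi\in C_c^\infty(B_{2r})$ equals one on $B_r$, gives $\|D(\chi w)\|\leq\|w\nabla\chi\|$. Hence $\langle|Dw|^2\rangle_r\leq Cr^{-2}$.

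Let $\phi$ be the radial solution of $-\Delta\phi=\eta_s-\eta_r$ that vanishes outside $B_r$. It satisfies $|\phi|+r|\nabla\phi|\leq Cr^{2-d}$. Expanding $\mathfrak q(\phi,w)=0$ and using \eqref{eq:morrey2}, we find
\begin{align*}
|\langle w\rangle_s-\langle w\rangle_r|&=\left|\int\nabla\phi\cdot\nabla w\,dy\right|\\
&\leq\int\left(|\nabla\phi||A||w|+|\phi||A||Dw|+V_+|\phi||w|\right)dy\leq Cr\,.
\end{align*}
Together with \eqref{eq:v} this proves the lemma.
\end{proof}

\subsection{A strong convergence result}

The operators in the next lemma need not be bounded from below uniformly. As in \cite{LeSi}, we deal with the rough coefficients by working with bounded test functions adapted to the operator.

\begin{lemma}\label{strong}
Let $H^{(n)}=(-i\nabla+A_n)^2+V_n$ be operators as above on open sets $\Omega_n$, such that every ball lies in $\Omega_n$ for large $n$. Extend them by zero on $L^2(\R^d\setminus\Omega_n)$. Assume that, for some constant $\nu\in\R$,
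$$
A_n\to0\ \text{in}\ L^2_\loc\,,\qquad(V_n)_+\to\nu_+\ \text{in}\ L^1_\loc\,,\qquad W_n:=(V_n)_-\to\nu_-\ \text{in}\ L^p_\loc\,.
$$
Then $G(H^{(n)})\to G(-\Delta+\nu)$ strongly for every bounded function $G$ with finitely many discontinuities.
\end{lemma}

\begin{proof}
Since $-\Delta+\nu$ has no eigenvalues, it suffices to prove strong resolvent convergence \cite[Theorems VIII.20 and VIII.24]{ReSi}. Let $z\notin\R$, $f\in L^2(\R^d)$ and $u_n:=(H^{(n)}-z)^{-1}\1_{\Omega_n}f$. As $\|u_n\|^2\im z=\im(f,u_n)$, it is enough to show that every weak limit point $u$ of $(u_n)$ equals $(-\Delta+\nu-z)^{-1}f$. We write $D_n$, $\mathfrak q_n$ and $Q_n$ for the objects associated with $H^{(n)}$.

The sequence $(u_n)$ is bounded in $L^{p'}_\loc$. This is clear if $p\geq2$. Otherwise $d\leq3$, and for real $\chi\in C_c^\infty(\R^d)$ and large $n$ we have
\begin{align*}
c\,\|\chi u_n\|_{2p'}^2\leq\|D_n(\chi u_n)\|^2&\leq\re(\chi^2u_n,H^{(n)}u_n)+\|u_n\nabla\chi\|^2+\nu_-\|\chi u_n\|^2\\
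&\quad+\|W_n-\nu_-\|_{L^p(\supp\chi)}\|\chi u_n\|_{2p'}^2\,,
\end{align*}
where the last term can be absorbed.

Fix $\phi\in C_c^\infty(\R^d)$, a ball $B$ and a real $\chi\in C_c^\infty(B)$ with $\chi=1$ near $\supp\phi$. Put $g:=(-\Delta+\nu_+)\phi$, and let $\phi_n\in Q_n(B)$ solve $\mathfrak q_n(\cdot,\phi_n)=(\cdot,g)$ on $Q_n(B)$. Lemma \ref{kato} gives $-\Delta|\phi_n|\leq|g|$, so $|\phi_n|\leq C$ by the maximum principle. The bounded functions $e_n:=\phi_n-\phi$ satisfy
\begin{align*}
\mathfrak q_n(e_n,e_n)&=(e_n,g)-\mathfrak q_n(e_n,\phi)\\
&\leq C\left(1+\|D_ne_n\|\right)\|A_n\|_{L^2(B)}+C\|(V_n)_+-\nu_+\|_{L^1(B)}\,.
\end{align*}
Thus $D_ne_n\to0$ and $e_n\to0$ in $L^2$. Since $\phi_n=e_n$ near $\supp\nabla\chi$, the functions $s_n:=-2i\nabla\chi\cdot D_n\phi_n-\phi_n\Delta\chi$ tend to zero in $L^2$. Moving $\chi$ from one argument to the other, we obtain
$$
\mathfrak q_n(\chi\phi_n,u_n)=\mathfrak q_n(\phi_n,\chi u_n)+(s_n,u_n)=(g+s_n,u_n)\,.
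$$
By \eqref{eq:weak}, therefore,
$$
(g+s_n,u_n)=(\chi\phi_n,f+zu_n)+\int W_n\,\chi\overline{\phi_n}\,u_n\,dy\,.
$$
In the last integral we may replace $W_n$ by $\nu_-$ at the cost of $o(1)$, because $\chi\phi_nu_n$ is bounded in $L^{p'}(B)$. Since $\chi\phi_n\to\phi$ in $L^2$, we obtain in the limit $((-\Delta+\nu)\phi,u)=(\phi,f+zu)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $x$ satisfy \eqref{eq:lebesgue}. For fixed $h$, $a=0$ and small $\ell$, the potentials \eqref{eq:scaling} satisfy the assumptions of Lemma \ref{equi}. Taking $\Lambda$ so large that $H\geq-\Lambda$, we see that $k_{x,h}$ exists.

Now take $\ell=h$ and $a=A(x)$ in \eqref{eq:scaling}, and call the resulting operator $H^{(h)}$. By \eqref{eq:lebesgue}, the assumptions of Lemma \ref{equi} hold for all small $h$ with a common constant $K$, and those of Lemma \ref{strong} hold along every sequence $h\to0$ with $\nu=V(x)$. The left side of \eqref{eq:kernel} is
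$$
\tilde k_h:=h^{d/2}\,\mathcal Uk_{x,h}=\lim_{r\to0_+}(H^{(h)})_-^{\gamma/2}e^{ia\cdot y}\eta_r=\lim_{r\to0_+}(H^{(h)})_-^{\gamma/2}\eta_r\,.
$$
The last equality follows by duality from the first bound in \eqref{eq:low}, since $|e^{ia\cdot y}-1|\leq|a|r$ on $B_r$.

Let $\Lambda>1+V(x)_-$ and $G_\Lambda(t):=t_-^{\gamma/2}\1(t\geq-\Lambda)$. By \eqref{eq:deep} and Lemma \ref{equi},
$$
\big\|\tilde k_h-G_\Lambda(H^{(h)})\eta_r\big\|\leq C\Lambda^{(\gamma-\sigma)/2}+C_\Lambda r^\tau
$$
for $r\leq r_\Lambda/4$, uniformly in small $h$. By Lemma \ref{strong}, $G_\Lambda(H^{(h)})\eta_r$ tends to $(-\Delta+V(x))_-^{\gamma/2}\eta_r$ as $h\to0$. By Plancherel's theorem, this function tends to the right side of \eqref{eq:kernel} as $r\to0$. Letting $h\to0$, $r\to0$ and $\Lambda\to\infty$, in this order, proves \eqref{eq:kernel}. Since $\|\tilde k_h\|^2=h^d\rho_{\gamma,h}(x)$, taking norms gives \eqref{eq:main}. \qed

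\medskip

For Remark (d) one applies the same argument, with $\nu=-1$, to the potentials $\lambda^{-1/2}A(x+\lambda^{-1/2}y)$ and $\lambda^{-1}V(x+\lambda^{-1/2}y)-1$.


\section{Optimality of the exponent}\label{sec:sharp}

We prove Theorem \ref{sharp} by superposing lattices of narrow wells, each lattice being tuned to one value of $h$. In this section $d\geq2$, $\Omega=\R^d$ and $A=0$.

\subsection{A single well}

Let $\mathcal G$ be the decaying fundamental solution of $-\Delta+1$.

\begin{lemma}\label{well}
For small $\epsilon>0$ there is a $\mu_\epsilon>0$ such that, with $w_\epsilon:=\mu_\epsilon\epsilon^{-2}\1_{B_\epsilon}$, the operator $-\Delta-w_\epsilon$ has lowest eigenvalue $-1$. The numbers $\mu_\epsilon$ are bounded, and they tend to zero with $\epsilon$ if $d=2$. Outside $B_\epsilon$ the positive normalized ground state $\psi_\epsilon$ equals $t_\epsilon\mathcal G$, where
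$$
t_\epsilon^2\geq c\ \ \text{if}\ d=2,3\,,\qquad t_\epsilon^2\geq c/|\ln\epsilon|\ \ \text{if}\ d=4\,,\qquad t_\epsilon^2\geq c\,\epsilon^{d-4}\ \ \text{if}\ d\geq5\,.
$$
\end{lemma}

\begin{proof}
Let $j$ be the radial solution of $-\Delta j=j$ with $j(0)=1$, and let $k_0$ be its first zero. The function $-kj'(k)/j(k)$ is positive and continuous on $(0,k_0)$, with limits $0$ and $\infty$ at the endpoints. So it takes the value $-\epsilon\mathcal G'(\epsilon)/\mathcal G(\epsilon)>0$ at some $k=k_\epsilon$. This value tends to $d-2$ as $\epsilon\to0$. Hence $k_\epsilon$ stays away from $k_0$, and $k_\epsilon\to0$ if $d=2$.

Put $\mu_\epsilon:=k_\epsilon^2+\epsilon^2$. The function that equals $\mathcal G(\epsilon)j(k_\epsilon|y|/\epsilon)/j(k_\epsilon)$ in $B_\epsilon$ and $\mathcal G$ outside is a positive eigenfunction with eigenvalue $-1$. Its squared norm is $t_\epsilon^{-2}\leq C\epsilon^d\mathcal G(\epsilon)^2+\int_{|y|>\epsilon}\mathcal G^2$, which gives the stated bounds.
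\end{proof}

Let $S:=B_2\setminus B_1$ and $c_0:=\mathcal G(2)$, and fix $\delta>0$ with $36\,\delta^2/c_0^2\leq|S|/2$. Since $\mathcal G$ and $\nabla\mathcal G$ decay exponentially, we can fix $L>3$ and $\chi\in C_c^\infty(B_L)$, with $0\leq\chi\leq1$ and $\chi=1$ on $B_{L-1}$, such that $\phi_\epsilon:=\chi\psi_\epsilon$ satisfies
$$
\|(-\Delta-w_\epsilon+1)\phi_\epsilon\|\leq\delta t_\epsilon\qquad\text{for all small}\ \epsilon\,.
$$
Let $0\leq g\leq1$ be continuous, with $g=1$ on $(-\infty,-1/2]$ and $g=0$ on $[-1/4,\infty)$. We record three facts about operators $H=-\Delta+V$.

(I) If $V$ is bounded and $V=-w_\epsilon-b$ on $B_L$ with a constant $b\geq0$, then $\|(1-g(H))\phi_\epsilon\|\leq2\delta t_\epsilon$. This holds because $|1-g(E)|\leq2|E+1+b|$ for all $E$.

(II) If $\|(1-g(H))\phi_\epsilon\|\leq3\delta t_\epsilon$, then the density of $H_-^\gamma$ is at least $4^{-\gamma-1}c_0^2t_\epsilon^2$ on a subset of $S$ of measure at least $|S|/2$. Indeed, $\phi_\epsilon\geq c_0t_\epsilon$ on $S$, so Chebyshev's inequality gives $|g(H)\phi_\epsilon|\geq c_0t_\epsilon/2$ on such a subset. Moreover, $g(H)\phi_\epsilon=H_-^{\gamma/2}f$ with $\|f\|\leq2^\gamma$, so by \eqref{eq:density} the density is at least $4^{-\gamma}|g(H)\phi_\epsilon|^2$.

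(III) On the cube $Z:=(-L,L)^d$, every $u\in H^1(Z)$ satisfies
$$
\int_Zw_\epsilon|u|^2\leq C_1\int_Z|\nabla u|^2+2\,|Z|^{-1}\|w_\epsilon\|_1\int_Z|u|^2
$$
with $C_1$ independent of $\epsilon$. To see this, split off the mean $u_Z$ of $u$, apply $w_\epsilon\leq-\Delta+1$ to $\chi(u-u_Z)$, and use Poincar\'e's inequality.

\subsection{Proof of Theorem \ref{sharp}}

Let $h>0$, and let $\ell>0$ be such that $(2L\ell)^{-1}$ is an integer. Divide $(0,1)^d$ into cubes of side $2L\ell$ with centers $x_i$, and put
$$
W_{h,\ell}(x):=h^2\ell^{-2}\sum_iw_\epsilon\big((x-x_i)/\ell\big)\,.
$$
By (III) and a direct computation,
\begin{equation}\label{eq:lattice}
W_{h,\ell}\leq-C_1h^2\Delta+2\|W_{h,\ell}\|_p\,,\qquad\|W_{h,\ell}\|_p^p\leq Ch^{2p}\ell^{-2p}\mu_\epsilon^p\,\epsilon^{d-2p}\,.
\end{equation}
We choose $\epsilon=\epsilon(\ell)$ such that, for fixed $h$ and $\ell\to0$,
\begin{equation}\label{eq:choice}
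\|W_{h,\ell}\|_p\to0\qquad\text{and}\qquad\ell^{-d-2\gamma}\,t_\epsilon^2\to\infty\,.
\end{equation}
If $d=2$ and $p=1$, it suffices to take $\epsilon$ so small that $\mu_\epsilon\leq\ell^3$. If $d\geq3$, we take $\epsilon=\ell^\alpha$ with $\alpha>2p/(d-2p)$. For $d\geq5$ we require in addition that $\alpha<(d+2\gamma)/(d-4)$, which is possible exactly when $p<p_{\gamma,d}$.

We construct $h_n$, $\ell_n$, $W_n:=W_{h_n,\ell_n}$ and numbers $1=\theta_0\geq\theta_1\geq\dots>0$ inductively. Given the first $n-1$ terms, choose $h_n>0$ with $C_1h_n^2\leq2^{-n}\theta_{n-1}$. Call a cube of side $2L\ell$ \emph{good} if $W_1+\dots+W_{n-1}$ is constant on it. This sum is locally constant away from finitely many spheres, so the measure of the other cubes tends to zero with $\ell$. By \eqref{eq:choice} we can take $\ell_n$ so small that
$$
2\|W_n\|_p\leq2^{-n}\theta_{n-1}\,,\qquad4^{-\gamma-1}c_0^2\,h_n^{d+2\gamma}\ell_n^{-d-2\gamma}\,t_{\epsilon(\ell_n)}^2\geq n\,,
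$$
and that every dyadic subcube $Q$ of $(0,1)^d$ of generation at most $n$ contains good cubes of total measure at least $|Q|/2$.

When rescaled by $\ell_n$ around the center of a good cube, the operator $-h_n^2\Delta-W_1-\dots-W_n$ satisfies the assumption of (I). Form perturbations whose norm tends to zero give resolvent convergence, and hence strong convergence of $g(H)$ \cite[Theorems VIII.20 and VIII.25]{ReSi}. There are finitely many cubes. So there is a $0<\theta_n\leq\theta_{n-1}$ such that, for all good cubes, the assumption of (II) still holds after subtracting any potential $W'$ with $0\leq W'\leq\theta_n(-\Delta+1)$. This completes the induction step.

Let $V:=-\sum_nW_n\in L^p(\R^d)$. By \eqref{eq:lattice}, $\sum_{m>n}W_m\leq2^{-n}\theta_n(-\Delta+1)$. Since each $W_n$ is bounded, $V$ is infinitesimally form bounded. By (II) and scaling, the sets $E_n:=\{h_n^d\rho_{\gamma,h_n}\geq n\}$ satisfy
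$$
|E_n\cap Q|\geq c_1|Q|\,,\qquad c_1:=|S|/(4|Z|)\,,
$$
for all dyadic $Q$ of generation at most $n$. Hence $|Q\cap\limsup_nE_n|\geq c_1|Q|$ for every dyadic $Q$. By the Lebesgue density theorem, $\limsup_nE_n$ has full measure in $(0,1)^d$. \qed


\section{The case $d=1$, $\gamma<1/2$}\label{sec:oned}

It remains to prove Theorem \ref{oned}.

\subsection{Proof of part (i)}

Let $W:=V_-$. After multiplying $V$ by a positive constant we may assume that the trace is finite for $h=1$. Starting at the origin and moving in both directions, we cut $\R$ into consecutive intervals $I_j$ with $|I_j|\int_{I_j}W=3$. Their endpoints do not accumulate, and the procedure stops only if $W$ vanishes on the remaining half-line. Put $m_j:=|I_j|^{-1}$. We claim that
\begin{equation}\label{eq:nw}
\sum_jm_j^{2\gamma}\leq C\Tr(-\Delta_\R-W)_-^\gamma<\infty\,.
\end{equation}

Consider the function that equals one on $I_j$ and decreases linearly to zero at the ends of the concentric interval $3I_j$. Its energy is at most $2m_j-3m_j$ and its squared norm is at most $3/m_j$. So its Rayleigh quotient is at most $-m_j^2/3$. In particular, the lengths $|I_j|$ are bounded from below. We go through the classes $\{2^i\leq|I_j|<2^{i+1}\}$ in increasing order. In each class we select a maximal family of intervals whose triples are disjoint from each other and from the triples selected earlier. By the variational principle, \eqref{eq:nw} holds for the sum over the selected intervals. Every $3I_j$ meets the triple of a selected interval $I_k$ of the same or a lower class, and for given $k$ each class contains a bounded number of such $j$. Summing a geometric series gives \eqref{eq:nw}.

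It follows that $\int W=3\sum_jm_j<\infty$. By H\"older's inequality we also have $\int W^{\gamma+1/2}\leq C\sum_jm_j^{2\gamma}<\infty$.

Let $N_h(t):=\Tr\1(H_h<-t)$ for $t>0$. We show that, for $h\leq1$,
\begin{equation}\label{eq:dom}
hN_h(t)\leq C\sum_j\min\{1,m_jt^{-1/2}\}\,.
\end{equation}
By bracketing it suffices to bound the number of eigenvalues below $-t$ of $-h^2d^2/dx^2-W$ on $I_j$ with Neumann conditions. Let $n:=\lceil\sqrt3/h\rceil$. Cutting $I_j$ into $n$ parts of equal length and into $n$ parts of equal mass, we get at most $2n$ intervals $J$ with $|J|\int_JW\leq h^2$. A function with mean zero on $J$ satisfies $\sup_J|u|^2\leq|J|\int_J|u'|^2$. So there are at most $2n\leq C/h$ negative eigenvalues. If $t\geq m_j^2$, the diagonal of the Neumann Green's function of $-h^2d^2/dx^2+t$ on $I_j$ is at most $(h\sqrt t)^{-1}\coth1$. The Birman--Schwinger principle then gives the bound $Cm_j/(h\sqrt t)$. This proves \eqref{eq:dom}.

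By Theorem \ref{main}, applied to $V+t$ with $p=1$, $h$ times the density of $\1(H_h<-t)$ converges almost everywhere to $L^\cl_{0,1}(V+t)_-^{1/2}$. It is bounded by $t^{-1/2}h\rho_{1/2,h}$, which converges in $L^1$ by Corollary \ref{cor}. Hence $hN_h(t)\to L^\cl_{0,1}\int_\Omega(V+t)_-^{1/2}\,dx$. Since $0<\gamma<1/2$, the integral of the right side of \eqref{eq:dom} against $t^{\gamma-1}dt$ is a constant times $\sum_jm_j^{2\gamma}$. So we can use dominated convergence in
$$
h\Tr(H_h)_-^\gamma=\gamma\int_0^\infty hN_h(t)\,t^{\gamma-1}\,dt\,,
$$
and we obtain \eqref{eq:weyl}. \qed

\subsection{Proof of part (ii)}

Fix $1<s<1/(2\gamma)$. For $n\geq n_0$, with $n_0$ large, put $m_n:=n^{-s}$ and $\ell_n:=n^s/\ln n$, and choose consecutive intervals $J_n$ of length $\ell_n$. Let $V=-1$ on the interval of length $m_n$ at the center of $J_n$, let $V=1$ on an interval of length $2m_n$ at one end of $J_n$, and let $V=0$ elsewhere. The set $\{V\neq0\}$ has measure $3\sum_nm_n<\infty$.

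On $J_n$ we have $\sup|u|^2\leq2\inf|u|^2+2\ell_n\int|u'|^2$, and therefore
$$
\int_{J_n}V_-|u|^2\,dx\leq\int_{J_n}V_+|u|^2\,dx+\frac2{\ln n}\int_{J_n}|u'|^2\,dx\,.
$$
For fixed $h$, the Neumann operator on $J_n$ is thus nonnegative for all but finitely many $n$. So $H_h$ has finitely many negative eigenvalues.

Now suppose that $m_n\leq h$ and $32h^2\ln n\leq1$. Consider the tent function of height one and half-width $8h^2/m_n\leq\ell_n/4$ at the center of $J_n$. Its energy is at most $m_n/4-(15/16)^2m_n\leq-m_n/2$, and its squared norm is $16h^2/(3m_n)$. These functions have disjoint supports, so
$$
\Tr(H_h)_-^\gamma\geq c\,h^{-2\gamma}\sum_{h^{-1/s}\leq n\leq\exp(1/(32h^2))}n^{-2\gamma s}
$$
for small $h$. Since $2\gamma s<1$, the right side grows faster than any power of $1/h$. \qed


\begin{thebibliography}{FuNuRo}

\bibitem[CaLa]{CaLa} E. C\'ardenas, L. Lafleche, \emph{Commutator estimates and quantitative local Weyl's law for Schr\"odinger operators with non-smooth potentials}. arXiv:2501.01381.

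\bibitem[Ca]{Ca} T. Carleman, \emph{Propri\'et\'es asymptotiques des fonctions fondamentales des membranes vibrantes}. C. R. 8\`eme Congr. Math. Scand., Stockholm (1934), 34--44.

\bibitem[Co]{Co} J. G. Conlon, \emph{Semi-classical limit theorems for Hartree--Fock theory}. Comm. Math. Phys. \textbf{88} (1983), 133--150.

\bibitem[DeLa]{DeLa} A. Deleporte, G. Lambert, \emph{Universality for free fermions and the local Weyl law for semiclassical Schr\"odinger operators}. arXiv:2109.02121.

\bibitem[Fe]{Fe} C. L. Fefferman, \emph{The uncertainty principle}. Bull. Amer. Math. Soc. \textbf{9} (1983), 129--206.

\bibitem[Fr]{Fr} R. L. Frank, \emph{Weyl's law under minimal assumptions}. arXiv:2202.00323.

\bibitem[FrLaWe]{FrLaWe} R. L. Frank, A. Laptev, T. Weidl, \emph{Schr\"odinger operators: eigenvalues and Lieb--Thirring inequalities}. Cambridge University Press, 2023.

\bibitem[FrSa]{FrSa} R. L. Frank, J. Sabin, \emph{Sharp Weyl laws with singular potentials}. arXiv:2007.04284.

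\bibitem[FuNuRo]{FuNuRo} R. Fulsche, M. Nursultanov, G. Rozenblum, \emph{Negative eigenvalue estimates for the 1D Schr\"odinger operator with measure-potential}. arXiv:2408.05980.

\bibitem[Gi]{Gi} E. Giusti, \emph{Direct methods in the calculus of variations}. World Scientific, 2003.

\bibitem[Ho]{Ho} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, \emph{``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}. Phys. Rev. A \textbf{16} (1977), 1782--1785.

\bibitem[HuZh]{HuZh} X. Huang, C. Zhang, \emph{Pointwise Weyl laws for Schr\"odinger operators with singular potentials}. arXiv:2103.05531.

\bibitem[Ka]{Ka} T. Kato, \emph{Schr\"odinger operators with singular potentials}. Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem[KlSi]{KlSi} M. Klaus, B. Simon, \emph{Coupling constant thresholds in nonrelativistic quantum mechanics. I. Short-range two-body case}. Ann. Physics \textbf{130} (1980), 251--281.

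\bibitem[LeSi]{LeSi} H. Leinfelder, C. G. Simader, \emph{Schr\"odinger operators with singular magnetic vector potentials}. Math. Z. \textbf{176} (1981), 1--19.

\bibitem[NeWe]{NeWe} Y. Netrusov, T. Weidl, \emph{On Lieb--Thirring inequalities for higher order operators with critical and subcritical powers}. Comm. Math. Phys. \textbf{182} (1996), 355--370.

\bibitem[Ng]{Ng} N. N. Nguyen, \emph{Weyl laws for interacting particles}. arXiv:2305.06237.

\bibitem[ReSi]{ReSi} M. Reed, B. Simon, \emph{Methods of modern mathematical physics. I. Functional analysis}. Second edition, Academic Press, 1980.

\end{thebibliography}

\end{document}
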